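\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[letterpaper,margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Sharp Bounds for Similar Symmetric Integer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a symmetric $n\times n$ integer matrix of height at most $H$. We show that at most $H^{\theta_n+o(1)}$ symmetric integer matrices are similar to $A$ over $\Z$, or conjugate to $A$ by a rational orthogonal matrix. The exponent $\theta_n=\frac14n^2-\frac{\sqrt2}{3}n^{3/2}+O(n)$ is explicit, and it is optimal for every $n$. Up to a factor of $2$-torsion in class groups, the same bound holds for all symmetric integer matrices with a given characteristic polynomial.
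\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, and let $\mc M(H)$ be the set of symmetric $n\times n$ integer matrices with entries in $[-H,H]$. For a subgroup $\Gamma\subset GL_n(\Q)$ put
\[
N_\Gamma(H)=\max_{A\in\mc M(H)}\#\{B\in\mc M(H): B=\gamma A\gamma^{-1}\text{ for some }\gamma\in\Gamma\}.
\]
Abrams, Landau, Pommersheim and Srivastava \cite[Section 6, Question 3]{alps} asked how many integer matrices of bounded height can be similar to a given one, both in general and among symmetric matrices. There are three natural groups to consider. The group $GL_n(\Z)$ gives integral similarity, $O_n(\Q)$ gives the rational cospectrality of spectral graph theory, and $GL_n(\Q)$ gives equality of characteristic polynomials.

The symmetric matrices with a given spectrum lie on a variety of bounded degree and of dimension at most $n(n-1)/2$, so in all three cases
\[
N_\Gamma(H)\ll H^{n(n-1)/2}.
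\]
When symmetry is dropped, Eskin, Mozes and Shah \cite{ems} count the matrices with a fixed irreducible characteristic polynomial, and bounds uniform in the polynomial are given in \cite{hos,bgs}. The symmetric case is mentioned as a further problem in \cite{hos}.

Earlier work on the symmetric case is mostly concerned with typical matrices. Wang and Yu \cite{wy} showed that a matrix with odd squarefree discriminant has no integral $O_n(\Q)$-conjugates apart from its signed permutations. For $n\le3$, Van Werde \cite{vw} computed the expected number of rational orthogonal matrices of given denominator that keep a random matrix integral. Bhargava and Gross \cite[Section 8.2]{bg2}, working with a split form, express the number of integral orbits in a rational orbit as a product of local counts. We know of no earlier upper bound for $N_\Gamma(H)$ with an exponent below $n^2/2-O(n)$.

We determine the exponent for the first two groups. Define
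\[
\theta_n=\frac12\sum_{k=1}^n\Big(k-\big\lfloor\sqrt{2k}+\tfrac12\big\rfloor\Big)=\frac{n^2}{4}-\frac{\sqrt2}{3}n^{3/2}+O(n).
\]
Its values for $n=2,\dots,8$ are $0,\frac12,1,2,\frac72,5,7$.

\begin{thm}\label{thm:main}
Let $\Gamma=GL_n(\Z)$ or $\Gamma=O_n(\Q)$. For all $H\ge2$ and $\ep>0$,
\[
H^{\theta_n}\ll N_\Gamma(H)\ll H^{\theta_n+\ep},
\]
with implied constants depending only on $n$ and $\ep$. The lower bound is attained by matrices whose eigenvalues are all integers.
\end{thm}

For the third group, class groups intervene. Given a monic $f\in\Z[x]$, let $h_2(f)=\prod_j\#\Cl(K_j)[2]$, where the $K_j$ are the fields defined by the distinct irreducible factors of $f$.

\begin{thm}\label{thm:poly}
Uniformly in $f$, the number of matrices in $\mc M(H)$ with characteristic polynomial $f$ is $\ll h_2(f)H^{\theta_n+\ep}$.
\end{thm}

If $f$ splits over $\Q$ then $h_2(f)=1$, so Theorem \ref{thm:poly} is sharp for such polynomials. Only $O(H^n)$ of them occur. Hence the number of matrices in $\mc M(H)$ with integer spectrum is $\gg H^{\theta_n}$ and $\ll H^{\theta_n+n+\ep}$, which determines its exponent up to $O(n)$.

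For general $f$ some dependence on $2$-torsion is to be expected, since symmetric matrices are parametrized by generalized ideal classes of order two \cite{bg1}. It is conjectured that $\#\Cl(K)[2]\ll|\operatorname{disc}K|^\ep$ for fields of bounded degree (see \cite{bst}). Under that conjecture Theorem \ref{thm:poly} extends Theorem \ref{thm:main} to $\Gamma=GL_n(\Q)$. We do not obtain this extension unconditionally.

The exponent has a combinatorial meaning: $2\theta_n$ is the largest number of pairs of cells, in a Young diagram of size $n$, that share neither a row nor a column. The maximum is reached by a staircase, and our extremal matrices have about $\sqrt{2n}$ distinct eigenvalues, with multiplicities roughly $1,2,3,\dots$.

\subsection{Outline of the proof}

A mass formula bounds the size of a rational class by a product of $p$-adic volumes of orbits. These must be estimated with constants independent of $p$. We do so by taking high moments and resolving singularities, which transfers the problem to the complex numbers. What is then needed is a bound of the form
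\[
\vol\{\text{bounded part of the $O_n(\C)$-orbit of }\operatorname{diag}(\la)\}\ll\prod_{i<j}|\la_i-\la_j|^{-2w_{ij}-\ep},\qquad\sum_{i<j}w_{ij}\le\theta_n .
\]
This is proved by induction, using transverse slices to the nilpotent orbits. Each Jordan type contributes its own exponent, and a chip-firing argument produces weights $w_{ij}$ that accommodate all of them. The lower bound comes from an explicit family of lattices.

Descent and homogeneity on slices go back to Harish-Chandra, and were used to bound orbital integrals on other symmetric spaces by Jacquet and Rallis \cite{jr} and Zhang \cite{zhang}. The evaluation of $p$-adic integrals on a resolution is Denef's \cite{denef}, and the control of fibre volumes through singularities is in the spirit of \cite{aa}. For simple spectrum, our complex orbital integral is essentially the one in the eigenvalue density of complex symmetric Gaussian matrices \cite{xcr}.

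\section{Proof of the upper bounds}

\subsection{Preliminaries and Notation}

Implied constants may depend on $n$ and $\ep$, and $\ep$ may change from line to line. On a local field $F$ we write $\|\cdot\|$ for the normalized absolute value, so $\|z\|=|z|^2$ on $\C$. Let $G=SO_n$, and let $\mf k$ and $\mf p$ be the spaces of skew-symmetric and symmetric matrices.

Let $f$ be monic of degree $n$, with distinct roots $\la_i$, $i\in I$, of multiplicities $m_i$. We call $m=(m_i)$ the \emph{type} of $f$. Write $f=\prod_af_a^a$, where $f_a$ is the monic polynomial whose roots are the $\la_i$ with $m_i=a$. Put $g=\prod_af_a$ and $\delta=\prod_{i<j}(\la_i-\la_j)^2$. Let $X_f$ be the variety of semisimple symmetric matrices with characteristic polynomial $f$. Geometrically it is the homogeneous space $O_n/\prod_iO_{m_i}$.

The form $\beta(Y,Y')=-\frac12\Tr YY'$ is nondegenerate on $\mf k$, and on the centralizer $\mf k_A$ of any $A\in X_f$. For a basis $Y_1,\dots,Y_d$ of $\mf k_A^\perp$ set
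\[
\omega([Y_1,A],\dots,[Y_d,A])=\det\big(\beta(Y_a,Y_b)\big).
\]
This is an invariant, nowhere vanishing section of the square of the canonical bundle of $X_f$. It gives a measure $\mu_f=\|\omega\|^{1/2}$ on $X_f(F)$. If $y$ is a polynomial taking distinct values at the $\la_i$, then $A\mapsto y(A)$ is an equivariant isomorphism onto another variety $X_{\tilde f}$. It does not change centralizers, so
\begin{equation}\label{eq:invariance}
A\mapsto y(A)\quad\text{carries $\omega$ to $\omega$, and $\mu_f$ to $\mu_{\tilde f}$.}
\end{equation}
For $f\in\Z_p[x]$, let $\rho_p(f)$ be the $\mu_f$-measure of the set of matrices in $X_f(\Q_p)$ with entries in $\Z_p$.

For a partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$ of size $|\nu|$ define
\begin{equation}\label{eq:theta}
\theta(\nu)=\frac12\sum_{r<s}\nu_s(\nu_r-1)=\frac12\left(\binom{|\nu|}{2}-c(\nu)\right),\qquad c(\nu)=\sum_r\left[\binom{\nu_r}{2}+(r-1)\nu_r\right].
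\end{equation}
Here $c(\nu)$ is the sum of $r+i-2$ over the cells $(r,i)$ of $\nu$. So $c$ and $\theta$ are unchanged when $\nu$ is replaced by its transpose $\nu'$, and $c$ is smallest when the cells fill the antidiagonals in order. The $k$-th cell in that order has $r+i-1=\lfloor\sqrt{2k}+\frac12\rfloor$. Therefore $\theta_n=\max_{|\nu|=n}\theta(\nu)$.

For a family $m=(m_i)_{i\in I}$ of nonnegative integers with sum $|m|$, put
\[
\Theta(m)=\max\{\theta(\nu):|\nu|=|m|,\ \nu'\trianglerighteq m\},
\]
where $\trianglerighteq$ is the dominance order and $m$ is sorted decreasingly. For $J\subset I$ write $m_J=(m_i)_{i\in J}$. The next lemma is proved in Section \ref{sec:lemmas}.

\begin{lem}\label{lem:weights}
Let $|m|=n$. There are rational numbers $w_{ij}=w_{ji}\ge0$, invariant under the permutations of $I$ that preserve $m$, such that
\[
\sum_{i<j}w_{ij}\le\theta_n\qquad\text{and}\qquad\Theta(m_J)\le\sum_{\{i,j\}\subset J}w_{ij}\quad\text{for all }J\subset I.
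\]
\end{lem}

We fix such weights for each of the finitely many types. By their invariance, some power of $\prod_{i<j}(\la_i-\la_j)^{w_{ij}}$ is an integer polynomial in the coefficients of the $f_a$.

\subsection{Rational Classes and the Mass Formula}

Let $A\in\mc M(H)$ have characteristic polynomial $f$. Then $|\la_i|\le nH$, and $\delta$ is a nonzero integer of size $H^{O(1)}$. Let $\Sigma$ be the set of primes dividing $2\delta$. For any constant $C$ we have $C^{\#\Sigma}\ll_C H^\ep$.

Write $\Q[A]=\prod_jK_j$ and correspondingly $\Q^n=\bigoplus_jV_j$. Since $A$ is symmetric, $V_j$ carries a unique symmetric $K_j$-bilinear form $q_j$ with $\Tr_{K_j/\Q}q_j(u,v)=u\cdot v$. It is totally positive definite. For $p\notin\Sigma$ the ring $\Z_p[A]$ is a product of unramified discrete valuation rings. So the $A$-stable self-dual lattices in $\Q_p^n$ are exactly the sums of unimodular lattices in the completions of the $q_j$.

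\begin{lem}\label{lem:mass}
The number of integer matrices that are $O_n(\Q)$-conjugate to $A$ is $\ll H^\ep\prod_{p\in\Sigma}\rho_p(f)$.
\end{lem}

\begin{proof}
At the cost of a factor $2$ we may use $G(\Q)$ in place of $O_n(\Q)$. The identity component of the centralizer of $A$ is $S=\prod_j\operatorname{Res}_{K_j/\Q}SO(q_j)$. At $\infty$ and at the primes in $\Sigma$, give $G$ and $S$ the Haar measures defined by $\beta$. At the other primes, give $G(\Z_p)$ and $S(\Z_p)$ mass $1$. The group $U=G(\R)\prod_pG(\Z_p)$ then has volume $\gg H^{-\ep}$.

Let $\Omega_p$ be the set of $u\in G(\Q_p)$ with $uAu^{-1}$ integral. Let $\Omega\subset G(\A)$ consist of the elements whose components lie in $\Omega_p$ for all $p$. The number to be bounded is at most $N=\#\big((\Omega\cap G(\Q))/S(\Q)\big)$. The map
\[
U\times(\Omega\cap G(\Q))/S(\Q)\longrightarrow\Omega/S(\Q),\qquad(u,\gamma)\mapsto u\gamma,
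\]
preserves measure locally. Its fibres have at most $\#(U\cap G(\Q))\le2^nn!$ elements. Hence
\begin{equation}\label{eq:unfold}
N\ll H^\ep\vol(\Omega/S(\A))\,\vol(S(\A)/S(\Q)).
\end{equation}

The first volume is a product of local factors. Let $p\notin\Sigma$. Any two unimodular lattices in a quadratic space over a non-dyadic local field are isometric \cite[\S92]{omeara}, and each is preserved by a reflection. So $S(\Q_p)$ acts transitively on the $A$-stable self-dual lattices. This means that $\Omega_p=G(\Z_p)S(\Q_p)$, and the local factor is $1$. At a remaining place $v$, the map $G(\Q_v)/S(\Q_v)\to X_f(\Q_v)$ preserves measure locally and is at most $2^n$-to-one. So the factor is at most $2^n\rho_p(f)$ for $p\in\Sigma$. At $\infty$ it is $O(1)$, because $\mu_f(X_f(\R))$ depends only on the type, by \eqref{eq:invariance}.

For the second volume we use Tamagawa numbers. The special orthogonal group of a nondegenerate quadratic form of dimension at least $2$ over a number field has Tamagawa number $2$, and restriction of scalars preserves Tamagawa numbers \cite{weil,ono}. Thus $\tau(S)\le2^n$. The convergence factors come from $L(s)=\prod L(s,\chi_j)$. Here $j$ runs over the indices with $\dim_{K_j}V_j=2$, and $\chi_j$ is the character of the CM extension $K_j(\sqrt{-\det q_j})/K_j$.

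The measures defined by $\beta$ are those of a rational gauge form on $S$, multiplied by $\|b\|^{1/2}$ for a fixed $b\in\Q^\times$. By the product formula this factor does not affect the Tamagawa measure. For $p\notin\Sigma$ the group $S$ has good reduction and $\beta$ is unimodular on its Lie algebra. The $\beta$-volume of $S(\Z_p)$ is therefore
\[
p^{-\dim S}\#S(\F_p)=L_p(1)^{-1}\big(1+O(p^{-2})\big),
\]
and we obtain
\[
\vol(S(\A)/S(\Q))\ll\tau(S)\,L(1)\prod_{p\in\Sigma}L_p(1)^{-1}.
\]
The CM fields have bounded degree and are unramified outside $\Sigma$, so their discriminants are $H^{O(1)}$. The standard upper bound for $L$-functions at $1$ shows that the right side is $\ll H^\ep$. Inserting both estimates in \eqref{eq:unfold} finishes the proof.
\end{proof}

The local factors satisfy the following bound, whose proof begins in Section \ref{sec:transfer}.

\begin{lem}\label{lem:padic}
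Uniformly in the prime $p$ and the monic polynomial $f\in\Z_p[x]$ of degree $n$,
\[
\rho_p(f)\ll\big(p/|\delta|_p\big)^{\ep}\prod_{i<j}|\la_i-\la_j|_p^{-w_{ij}}.
\]
\end{lem}

Some power of $\prod_{i<j}(\la_i-\la_j)^{w_{ij}}$ is a nonzero integer with all its prime factors in $\Sigma$. By Lemmas \ref{lem:mass} and \ref{lem:padic} and the product formula, the $O_n(\Q)$-class of $A$ contains
\begin{equation}\label{eq:oneclass}
\ll H^\ep\prod_{i<j}|\la_i-\la_j|^{w_{ij}}\ll H^{\theta_n+\ep}
\end{equation}
integer matrices. This is the upper bound of Theorem \ref{thm:main} for $O_n(\Q)$.

Now let $B\in\mc M(H)$ be any matrix with characteristic polynomial $f$, and let $q_j^B$ be its forms. The $O_n(\Q)$-class of $B$ is determined by the isometry classes of the $q_j^B$. These forms have fixed dimensions and are totally positive definite. By the Hasse--Minkowski theorem, they are determined by their determinants and Hasse invariants. At primes not above $\Sigma$ they contain unimodular lattices, so there the Hasse invariants are trivial and the determinants have even valuation. This leaves $\ll H^\ep$ choices for the Hasse invariants, and $\ll H^\ep\#\Cl(K_j)[2]$ choices for $\det q_j^B$ modulo squares. Multiplying by \eqref{eq:oneclass} gives Theorem \ref{thm:poly}.

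Finally suppose that $B=PAP^{-1}$ with $P\in GL_n(\Z)$. Since $B$ is symmetric, $P^TP$ commutes with $A$, and $q_j^B$ is isometric to $(u,v)\mapsto q_j(u,P^TPv)$. The eigenvalues of $P^TP\in GL_n(\Z)$ are algebraic units, so $\det q_j^B$ differs from $\det q_j$ by a unit. There are $O(1)$ units modulo squares. Hence these matrices $B$ lie in $\ll H^\ep$ classes under $O_n(\Q)$, and \eqref{eq:oneclass} gives the upper bound for $GL_n(\Z)$.

\subsection{Transfer to the Complex Numbers}\label{sec:transfer}

We deduce Lemma \ref{lem:padic} from two statements. The first is a standard consequence of resolution of singularities, and its proof is recalled in Section \ref{sec:lemmas}.

\begin{lem}\label{lem:resolution}
Let $Y$ be a smooth, equidimensional, locally closed subvariety of affine $M$-space over $\Q$. Let $\xi$ be a nowhere vanishing section of the $r$-th power of its canonical bundle. Suppose that the measure $\|\xi\|^{1/r}$ is finite on every bounded subset of $Y(\C)$. Then the measure of $Y(\Q_p)\cap\Z_p^M$ is finite, and bounded independently of $p$.
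\end{lem}

The second is the main estimate, and occupies Section \ref{sec:complex}. Over $\C$ we write $X_\la$ and $\mu_\la$ in place of $X_f(\C)$ and $\mu_f$.

\begin{lem}\label{lem:main}
Let $m=(m_i)_{i\in I}$ be a type, and let $v_{ij}=v_{ji}\ge0$ satisfy
\begin{equation}\label{eq:strict}
\sum_{\{i,j\}\subset J}v_{ij}>\Theta(m_J)\qquad\text{for all $J\subset I$ with $\#J\ge2$.}
\end{equation}
Put $W(\la)=\prod_{i<j}\|\la_i-\la_j\|^{v_{ij}}$. For every bounded Borel set $E\subset\mf p(\C)$, the product $W(\la)\mu_\la(E)$ is bounded as $\la$ ranges over all families of distinct complex numbers.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:padic}]
Fix the type $m$, a small rational $\eta>0$ and a large integer $N$. Take $v_{ij}=w_{ij}+\eta$, so that \eqref{eq:strict} holds. Define $W(f)$ by the formula above over any local field. We use the coefficients of the $f_a$ as coordinates on the space of polynomials of type $m$, which has dimension $\#I$.

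Let $Y$ be the variety of tuples $(f,A_1,\dots,A_N)$ with $f$ of type $m$ and all $A_k\in X_f$. It is defined over $\Q$. It is smooth, because after ordering the roots it becomes the product of a configuration space and $N$ copies of $O_n/\prod O_{m_i}$. Over every local field, the measure
\[
W(f)^N\,d\mu_f(A_1)\cdots d\mu_f(A_N)\,df
\]
equals $\|\xi\|^{1/r}$ for one nowhere vanishing pluricanonical form $\xi$ defined over $\Q$. Over $\C$ it is finite on bounded sets, by Lemma \ref{lem:main}. So Lemma \ref{lem:resolution} gives
\begin{equation}\label{eq:moment}
\int\big(W(f)\rho_p(f)\big)^N\,df\le C_{N,\eta}\qquad\text{for all }p,
\end{equation}
the integral being over the $f\in\Z_p[x]$ of type $m$.

To obtain a pointwise bound, fix $f$ and let $\tilde f_a$ be monic polynomials with $\tilde f_a\equiv f_a\pmod{p\delta^2}$. Put $\tilde f=\prod\tilde f_a^a$ and $\tilde g=\prod\tilde f_a$. We claim that
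\begin{equation}\label{eq:constant}
W(\tilde f)=W(f),\qquad\rho_p(\tilde f)\ge\rho_p(f).
\end{equation}
In the ring $R=\Z_p[x]/(g)$ the element $g'(x)$ divides $\delta$. So $\tilde g'(x)$ is a unit multiple of $g'(x)$, while $\tilde g(x)\in p\delta^2R$. After division by $p\delta\tilde g'(x)$, the equation $\tilde g(x+p\delta z)=0$ takes the form $b+z+p\,\phi(z)=0$ with $b\in R$ and $\phi\in R[z]$. This has a solution $z\in R$. Represent $x+p\delta z$ by a polynomial $y\in\Z_p[x]$.

Each $y(\la_i)$ is then a root of $\tilde g$, and $|y(\la_i)-\la_i|_p<|\delta|_p$. On the other hand, $|\la_i-\la_j|_p\ge|\delta|_p$ for $j\ne i$, and $|f_a(\la_i)|_p\ge|\delta|_p$ for $a\ne m_i$. It follows that $y(\la_i)$ is a root of $\tilde f_{m_i}$, and that $|y(\la_i)-y(\la_j)|_p=|\la_i-\la_j|_p$. The map $A\mapsto y(A)$ thus sends $X_f$ to $X_{\tilde f}$. It preserves integrality, and it preserves measure by \eqref{eq:invariance}. This proves \eqref{eq:constant}.

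The polynomials $\tilde f$ form a set of measure $|p\delta^2|_p^{\#I}$. So \eqref{eq:moment} yields
\[
W(f)\rho_p(f)\le C_{N,\eta}^{1/N}\big(p/|\delta|_p^2\big)^{n/N}.
\]
Since $W(f)=|\delta|_p^{\eta/2}\prod_{i<j}|\la_i-\la_j|_p^{w_{ij}}$, the lemma follows on choosing $\eta$ and $1/N$ small in terms of $\ep$.
\end{proof}

\section{The complex orbit $X_\la$}\label{sec:complex}

In this section we prove Lemma \ref{lem:main}. All groups and spaces are complex, and $\mf p_0\subset\mf p$ is the subspace of traceless matrices.

\subsection{Preliminaries}

Let $e\in\mf p_0$ be nilpotent of Jordan type $\nu$. Similar complex symmetric matrices are orthogonally similar. So $\C^n$ is an orthogonal sum of Jordan blocks for $e$, where a block of size $k$ has a basis $b_1,\dots,b_k$ with $eb_a=b_{a-1}$ and $b_a\cdot b_{a'}=\delta_{a+a',k+1}$. The formulas
\[
hb_a=(k+1-2a)b_a,\qquad e^-b_a=a(k-a)b_{a+1}
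\]
define an $\mf{sl}_2$-triple $(e,h,e^-)$ with $h\in\mf k$ and $e^-\in\mf p_0$, as in \cite{kr}. Write superscripts for centralizers, and put $\mf l=[e^-,\mf p]$. The representation theory of $\mf{sl}_2$ gives
\[
\mf k=\mf k^e\oplus\mf l,\qquad\mf p_0=[\mf l,e]\oplus\mf p_0^{e^-}.
\]

We need the trace of $\ad h$ on $\mf l$. The diagonal blocks of an element of $\mf k^e$ are polynomials in $e$. They are both self-adjoint and skew-adjoint, so they vanish. The $(r,s)$ blocks with $r<s$ are arbitrary maps commuting with $e$, and they determine the other blocks. The weights of $\ad h$ on the $(r,s)$ block are $\nu_r+\nu_s-2j$ for $1\le j\le\nu_s$, with sum $\nu_s(\nu_r-1)$. Since $\ad h$ has trace zero on $\mf k$, we conclude that
\begin{equation}\label{eq:trace}
\Tr(\ad h\,|\,\mf l)=-2\theta(\nu).
\end{equation}

Let $\mc S=e+\mf p_0^{e^-}$. For $0<t\le1$ put $\gamma_t(Z)=t^2\Ad(t^{-h})Z$. This map fixes $e$ and acts on $\mf p_0^{e^-}$ with positive weights, so it contracts $\mc S$ to $e$. The map
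\[
\Phi:\mf l\times\mc S\to\mf p_0,\qquad\Phi(Y,Z)=\Ad(\exp Y)Z,
\]
is a local isomorphism at $(0,e)$. Choose small compact neighbourhoods $V$ of $0$ in $\mf l$ and $T_0$ of $e$ in $\mc S$. We take $T_0$ to be a ball in coordinates that diagonalize $\gamma_t$, so that it is stable under every $\gamma_t$.

Let $X_\la\subset\mf p_0$. Since $X_\la$ is invariant under conjugation, its preimage under $\Phi$ in $V\times T_0$ is $V\times(T_0\cap X_\la)$. Thus $X_\la$ meets $\mc S$ transversally along $T_0$. Fix a basis $Y_1,\dots,Y_l$ of $\mf l$. Define a measure $\sigma_\la$ on $T_0\cap X_\la$ by the density
\[
(z_1,z_2,\dots)\longmapsto\big\|\omega([Y_1,Z],\dots,[Y_l,Z],z_1,z_2,\dots)\big\|^{1/2}
\]
on the tangent space at $Z$.

\begin{lem}\label{lem:slice}
If $V$ and $T_0$ are small enough, then for all Borel sets $T\subset T_0$, uniformly in $\la$,
\[
\mu_\la(\Phi(V\times T))\asymp\sigma_\la(T)\qquad\text{and}\qquad\sigma_{t^2\la}(\gamma_tT)=\|t^2\|^{-\theta(\nu)}\sigma_\la(T).
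\]
\end{lem}

\begin{proof}
After conjugating by $\exp(-Y)$, the derivative of $\Phi$ at $(Y,Z)$ in the direction $Y_a$ has the form $[Y_a',Z]$ with $Y_a'\in\mf k$. Write it as $\sum_bu_{ab}[Y_b,Z]+z_a'$ with $z_a'\in\mf p_0^{e^-}$. The matrix $u$ depends continuously on $(Y,Z)$, does not involve $\la$, and is the identity at $Y=0$. The vectors $z_a'$ are tangent to both $\mc S$ and $X_\la$, so they do not contribute to $\omega$. Hence $\Phi^*\mu_\la=\|\det u\|\,dY\,d\sigma_\la(Z)$, which proves the first claim.

By \eqref{eq:invariance} and invariance under conjugation, $\gamma_t:X_\la\to X_{t^2\la}$ preserves $\omega$. Moreover $[Y,\gamma_tZ]=\gamma_t[\Ad(t^h)Y,Z]$. So $\gamma_t$ multiplies the density of $\sigma$ by $\|\det(\Ad(t^h)|\mf l)\|$, and this equals $\|t^2\|^{-\theta(\nu)}$ by \eqref{eq:trace}.
\end{proof}

\subsection{Inductive step}

We induct on $\#I$. If $\#I=1$, then $X_\la$ is a point of mass $1$, so assume $\#I\ge2$. If $X_\la$ meets a bounded set then $\la$ is bounded. We may therefore subtract a scalar matrix and consider only those $\la$ with $X_\la\subset\mf p_0$.

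Call $Z_0\in\mf p_0$ \emph{good} if it has a neighbourhood $E$ in $\mf p_0$ with $\sup_\la W(\la)\mu_\la(E)<\infty$. Conjugates of good points are good, and the same supremum is finite for every compact set of good points. It is thus enough to show that every point is good.

Suppose first that $Z_0$ is not nilpotent. Divide its spectrum into two nonempty parts, and let $\C^n=V_1\oplus V_2$ be the resulting orthogonal decomposition into sums of generalized eigenspaces. For $Z$ in a small neighbourhood $E$ of $Z_0$, the corresponding decomposition is $uV_1\oplus uV_2$, with $u$ in a fixed compact subset of $O_n(\C)$. If $X_\la$ meets $E$, then $I$ splits accordingly into nonempty sets $I_1$ and $I_2$.

The orbit $X_\la$ fibres over $O_n/(O(V_1)\times O(V_2))$, with fibre $X_{\la_{I_1}}\times X_{\la_{I_2}}$. The measure $\mu_\la$ is the integral of $\mu_{\la_{I_1}}\times\mu_{\la_{I_2}}$ against an invariant measure on the base that does not depend on $\la$. Hence
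\[
\mu_\la(E)\ll\mu_{\la_{I_1}}(E_1)\,\mu_{\la_{I_2}}(E_2)
\]
for fixed bounded sets $E_1$ and $E_2$. Condition \eqref{eq:strict} passes to $I_1$ and $I_2$, and the factors of $W$ that join $I_1$ to $I_2$ are bounded. So $Z_0$ is good by induction.

Now let $Z_0=e$ be nilpotent of type $\nu$. We use a second induction, and assume that all nilpotent points with orbits of larger dimension are good. We may also assume that $e$ is a limit of points of the $X_\la$, since otherwise there is nothing to prove. Along such a sequence $\la\to0$. For $Z\in X_\la$ and $J\subset I$, the kernel of $\prod_{i\in J}(Z-\la_i)$ has dimension $|m_J|$. In the limit, with $k=\#J$,
\[
\nu_1'+\dots+\nu_k'=\dim\ker e^k\ge|m_J|.
\]
Thus $\nu'\trianglerighteq m$, and \eqref{eq:strict} gives
\[
\kappa:=\sum_{i<j}v_{ij}-\theta(\nu)>0.
\]

Every $Z\in T_0\setminus\{e\}$ is good. If $Z$ is not nilpotent, this was shown above. If it is nilpotent, its orbit is stable under scaling and so contains the curve $\{\gamma_tZ\}$. The orbit then contains $\Phi(V\times\{\gamma_tZ\})$. So its dimension exceeds $\dim\mf l$, which is the dimension of the orbit of $e$.

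Let $T$ be the closure of $T_0\setminus\gamma_{1/2}T_0$. Then $\Phi(V\times T)$ is a compact set of good points, and Lemma \ref{lem:slice} shows that $C=\sup_\la W(\la)\sigma_\la(T)$ is finite. By the same lemma and the homogeneity of $W$,
\[
W(\la)\sigma_\la(\gamma_tT)=\|t^2\|^{\kappa}\,W(t^{-2}\la)\,\sigma_{t^{-2}\la}(T)\le C\|t^2\|^\kappa .
\]
The sets $\gamma_tT$ with $t=1,\frac12,\frac14,\dots$ cover $T_0\setminus\{e\}$, and $e\notin X_\la$. Summing the geometric series shows that $W(\la)\sigma_\la(T_0)$ is bounded. Hence so is $W(\la)\mu_\la(\Phi(V\times T_0))$, and $e$ is good. This proves Lemma \ref{lem:main}. \qed

\section{The lower bound}

Choose a partition $\nu$ of $n$ with $\theta(\nu)=\theta_n$. Label the standard basis of $\Q^n$ as $e_{r,i}$, where $1\le i\le\nu_r$, and define $A_0$ by $A_0e_{r,i}=i\,e_{r,i}$. The eigenvalue $i$ has multiplicity $m_i=\nu_i'$. Fix a prime $p\equiv1\pmod{8\cdot n!}$, so that $\pm1,\dots,\pm n$ are squares of units in $\Z_p$. Let $t$ be an even power of $p$. We will construct $\gg t^{\theta_n}$ matrices of height $O(t)$, with integer eigenvalues, that lie in one class under both groups. Taking $t\asymp H$ then completes the proof of Theorem \ref{thm:main}.

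\subsection{Lattices over $\Z_p$}

Put $g_r(x)=\prod_{i\le\nu_r}(x-ti)$. Each $g_r'(ti)$ with $i\le\nu_r$ has a square root in $\Z_p$, which is a unit times $t^{(\nu_r-1)/2}$. Define
\[
u_r=\sum_{i\le\nu_r}g_r'(ti)^{-1/2}e_{r,i},\qquad M=\bigoplus_r\Z_p[tA_0]\,u_r .
\]
The inner product of $(tA_0)^au_r$ and $(tA_0)^bu_r$ is $\sum_i(ti)^{a+b}/g_r'(ti)$. By Euler's identities this is an integer, equal to $0$ for $a+b<\nu_r-1$ and to $1$ for $a+b=\nu_r-1$. So $M$ is a self-dual lattice in $\Q_p^n$, stable under $tA_0$.

Let $k\in O_n(\Q_p)$ commute with $A_0$ and satisfy $kM=M$. Write $k_{s,r,i}$ for the coefficient of $e_{s,i}$ in $ke_{r,i}$. For $r\le s$, projecting $ku_r$ to the $s$-th summand of $M$ gives
\begin{equation}\label{eq:stabilizer}
k_{s,r,i}=\phi(ti)\,g_r'(ti)^{1/2}g_s'(ti)^{-1/2}\qquad(1\le i\le\nu_s)
\end{equation}
for some $\phi\in\Z_p[x]$ depending on $r$ and $s$. This has two consequences. First, these entries are integral. The same applies to $k^T=k^{-1}$, so $k\in O_n(\Z_p)$. Second, by the Vandermonde determinant, the vector $(k_{s,r,i})_i$ lies in a fixed sublattice of $\Z_p^{\nu_s}$ of index
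\[
t^{\binom{\nu_s}{2}+\nu_s(\nu_r-\nu_s)/2}=t^{\nu_s(\nu_r-1)/2}.
\]

Let $\mc K$ be the group of $k\in\prod_iSO_{m_i}(\Z_p)$ with $k\equiv1\pmod p$. By Hensel's lemma, the entries $k_{s,r,i}$ with $r<s$ identify $\mc K$ with a power of $p\Z_p$, compatibly with Haar measure. By \eqref{eq:stabilizer} and \eqref{eq:theta}, the stabilizer of $M$ in $\mc K$ has measure $\ll t^{-\theta_n}$. So there are $\gg t^{\theta_n}$ distinct lattices $kM$ with $k\in\mc K$.

\subsection{Lattices over $\Z$}

Let $L_k\subset\Q^n$ be the lattice that equals $kM$ at $p$ and $\Z_\ell^n$ at all other primes $\ell$. It is unimodular and stable under $tA_0$. There are finitely many isometry classes of positive definite unimodular lattices of rank $n$. After discarding all but a positive proportion of the $L_k$, we therefore have $\gamma_kL_k=L^*$ for some $\gamma_k\in O_n(\Q)$, with one lattice $L^*$ taken from a finite list independent of $t$. Choose an integer $c=O(1)$ with $c\Z^n\subset L^*\subset c^{-1}\Z^n$. Then
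\[
B_k=c^2t\,\gamma_kA_0\gamma_k^{-1}
\]
is a symmetric integer matrix with integer eigenvalues and height at most $c^2nt$. The $B_k$ are conjugate to one another under $O_n(\Q)$.

Suppose that $B_k=B_{k'}$. Then $\gamma=\gamma_{k'}^{-1}\gamma_k$ commutes with $A_0$ and maps $L_k$ to $L_{k'}$. So it is integral away from $p$. It is also integral at $p$, because $k'^{-1}\gamma k$ stabilizes $M$. Thus $\gamma\in O_n(\Z)$, and each matrix arises from at most $2^nn!$ lattices. We obtain $\gg t^{\theta_n}$ distinct matrices $B_k$.

It remains to sort them into $GL_n(\Z)$-classes. Since $SL_m(\Z)$ is dense in $SL_m(\Z_p)$, for each $k$ there is $P\in\prod_iSL_{m_i}(\Z)$ with $PM=kM$. Then $PL_1=L_k$, and $P$ commutes with $A_0$. So the action of $B_k$ on $\Z^n$ is isomorphic to the action of $c^2tA_0$ on the lattice $P^{-1}\gamma_k^{-1}\Z^n$. This lattice lies between $cL_1$ and $c^{-1}L_1$, which leaves $O(1)$ possibilities. Hence a positive proportion of the $B_k$ lie in one $GL_n(\Z)$-class. \qed

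\section{Lemmas}\label{sec:lemmas}

Two auxiliary results remain. The first rests on the following properties of $\Theta$, in which $\mathbf 1_i$ denotes the $i$-th unit vector.

\begin{lem}\label{lem:moves}
Let $m$ be a family of nonnegative integers.
\begin{enumerate}
\item If the positive entries of $m$ are distinct, then $\Theta(m)\le\theta(m)$, where $m$ is regarded as a partition.
\item If $i\ne j$ and $m_i=m_j\ge1$, then $\Theta(m)\le\Theta(m+\mathbf 1_i-\mathbf 1_j)$.
\item If $m_i\ge1$, then $2\Theta(m)\le\Theta(m+\mathbf 1_i)+\Theta(m-\mathbf 1_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the positive entries be $m_1>\dots>m_K$, and let $\pi\trianglerighteq m$. Then $\pi$ has at most $K$ parts, and
\[
c(\pi)-c(m)=\sum_{i\le K}\Big(m_i+i-\tfrac32\Big)(\pi_i-m_i)+\frac12\sum_{i\le K}(\pi_i-m_i)^2 .
\]
The sequence $m_i+i$ is nonincreasing, so the first sum is nonnegative by partial summation. Hence $\theta(\pi')=\theta(\pi)\le\theta(m)$.

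For the other two parts, define a \emph{filling} of $m$ to be a sequence of subsets $R_1,R_2,\ldots$ of $I$, called rows, such that each $i$ lies in exactly $m_i$ rows. Its \emph{cost} is
\[
\sum_r\left[\binom{\#R_r}{2}+(r-1)\,\#R_r\right].
\]
Sorting the rows by decreasing size does not increase the cost. By the Gale--Ryser theorem \cite{ryser}, a partition $\nu$ is the list of row sizes of a filling of $m$ if and only if $\nu'\trianglerighteq m$. So $2\Theta(m)$ equals $\binom{|m|}{2}$ minus the least cost of a filling. Take a sorted filling of least cost. Deleting an element of $R_r$ lowers the cost by $\#R_r+r-2$, and adding an element to $R_{r+1}$ raises it by $\#R_{r+1}+r$.

(2) We construct a filling of $m+\mathbf 1_i-\mathbf 1_j$ whose cost is no greater. If some row contains $j$ but not $i$, replace $j$ by $i$ in that row. Otherwise $i$ and $j$ lie in the same rows. Let $R_r$ be the last of them. If $\#R_{r+1}\le\#R_r-2$, delete $j$ from $R_r$ and add $i$ to $R_{r+1}$. If not, then $R_{r+1}$ is larger than $R_r\setminus\{i,j\}$ and contains neither $i$ nor $j$, so it has an element $k\notin R_r$. Replace $j$ by $k$ in $R_r$, and $k$ by $i$ in $R_{r+1}$.

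(3) Among rows of equal size, put those containing $i$ last. Let $R_r$ be the last row containing $i$. Then $\#R_{r+1}\le\#R_r-1$. Deleting $i$ from $R_r$ gives a filling of $m-\mathbf 1_i$, and adding $i$ to $R_{r+1}$ gives a filling of $m+\mathbf 1_i$. Their costs add up to at most twice the original cost plus $1$. The claim follows because $\binom{|m|+1}{2}+\binom{|m|-1}{2}=2\binom{|m|}{2}+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
We can ignore the invariance requirement, since averaging over the permutations that preserve $m$ restores it. We allow zero entries, keep $|m|=n$ fixed, and use downward induction on $\sum m_i^2\le n^2$.

If the positive entries of $m$ are distinct, take $w_{ij}=\frac12m_j(m_i-1)$ whenever $m_i\ge m_j$. The sum of the weights over the pairs in $J$ is $\theta(m_J)$. This is at least $\Theta(m_J)$ by Lemma \ref{lem:moves}(1), and the total is $\theta(m)\le\theta_n$.

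Otherwise $m_i=m_j\ge1$ for some $i\ne j$. Apply the chip-firing move in both directions, setting $m^\pm=m\pm(\mathbf 1_i-\mathbf 1_j)$. Both families have a larger sum of squares, so they have weights $w^\pm$. For every $J\subset I$ we have
\[
2\Theta(m_J)\le\Theta(m^+_J)+\Theta(m^-_J).
\]
This is Lemma \ref{lem:moves}(2) if $J$ contains both $i$ and $j$, it is Lemma \ref{lem:moves}(3) if $J$ contains one of them, and it is an equality if $J$ contains neither. So $w=\frac12(w^++w^-)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:resolution}]
Let $d=\dim Y$. By Hironaka's theorem, $Y$ is a dense open subset of a smooth variety $\tilde Y$ over $\Q$ with two properties. The inclusion of $Y$ in affine space extends to a proper map $\pi$ on $\tilde Y$, and $\tilde Y\setminus Y$ is a divisor $\bigcup_iD_i$ with strict normal crossings. Write $\operatorname{div}\xi=r\sum_ia_iD_i$. In suitable local coordinates the measure $\|\xi\|^{1/r}$ is comparable to $\prod_i\|y_i\|^{a_i}dy$. Every point of $\tilde Y(\C)$ has a neighbourhood with bounded image, so the hypothesis forces $a_i>-1$ for all $i$.

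For each $p$, the set $\pi^{-1}(\Z_p^M)\subset\tilde Y(\Q_p)$ is compact, and therefore has finite measure. For all but finitely many $p$, the data $\tilde Y$, $\pi$, $D_i$ and $\xi$ extend over $\Z_p$ with the same properties. By properness, $\pi^{-1}(\Z_p^M)$ is then $\tilde Y(\Z_p)$. Consider a point of $\tilde Y(\F_p)$ that lies on $D_i$ exactly for $i\in J$. Its residue disc has measure
\[
p^{-(d-\#J)}\prod_{i\in J}\int_{p\Z_p}|y|_p^{a_i}\,dy=O\big(p^{-(d-\#J)}\big),
\]
and there are $O(p^{d-\#J})$ such points. Summing over $J$ gives a bound independent of $p$.
\end{proof}

\end{document}
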